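\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}{Conjecture}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Kt}{\operatorname{Kt}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mot}{\operatorname{Mot}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
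\newcommand{\rec}{\operatorname{rec}}
\newcommand{\spz}{\operatorname{sp}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Kottwitz cohomology over algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scholze conjectured that varieties over $\overline{\F}_p$ have a Weil cohomology with values in the Kottwitz category $\Rep(\Kt_\QQ)$, and Iakovenko deduced this from the full Tate conjecture. We prove a local-global principle for tensor functors into $\Rep(\Kt_\QQ)$ and give three applications. Such a cohomology extends from $\overline{\F}_p$ to every algebraically closed field of characteristic $p$. It exists as soon as, over $\overline{\F}_p$, homological and numerical equivalence agree and the motivic Galois group is connected and of compact type. For abelian varieties it exists unconditionally over all these fields. We also prove a converse to the comparison with Drinfeld's isoshtukas: if $\Rep(\Kt_F)$ can be described by Frobenius modules on a connected space, then the global field $F$ is a function field.
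\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Context}
Kottwitz \cite{Kot14} attached to every local or global field $F$ a gerbe $\Kt_F$, banded by a pro-torus $\DD_F$ and defined by the canonical classes of class field theory. For a non-archimedean local field, $\Rep(\Kt_F)$ is the category of isocrystals. For a global function field with field of constants $\F_q$, Iakovenko \cite{Iak} identified $\Rep(\Kt_F)$ with Drinfeld's category of isoshtukas, the Frobenius modules over $F\otimes_{\F_q}\overline{\F}_q$.

The category $\Rep(\Kt_\QQ)$ is expected to receive a cohomology theory. Fix a prime $p$ and put $\F=\overline{\F}_p$. The following statement is due to Scholze \cite[Conjecture 9.5]{Sch} in the case $k=\F$.

\begin{conj}\label{Scholze}
Let $k$ be an algebraically closed field of characteristic $p$. Smooth projective varieties over $k$ admit a Weil cohomology with values in $\Rep(\Kt_\QQ)$, whose localization at $p$ is crystalline cohomology and whose localization at each $\ell\neq p$ is $\ell$-adic cohomology.
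\end{conj}

Its localization at infinity is then a Weil cohomology with values in $\Rep(\Kt_\RR)$. We always understand the conjecture in the stronger form of Definition \ref{DefKottCoh}, in which $H^i$ has weight $i$ and the comparison with \'etale cohomology is adelic.

Scholze pointed out that, by the work of Langlands and Rapoport \cite{LR}, the case $k=\F$ follows from a combination of conjectures on algebraic cycles. Building on \cite{LR}, \cite{Mil94} and \cite{Mil03}, Iakovenko \cite{Iak} showed that the full Tate conjecture over finite fields is enough. The Hodge conjecture for CM abelian varieties has since been proved in the preprint \cite{OAI}, and by a theorem of Milne it implies the Tate conjecture for abelian varieties over finite fields; see \cite{Mil26}. The same argument therefore gives Conjecture \ref{Scholze} for abelian varieties over $\F$. A proof of the general Tate conjecture is announced in \cite{Sun}. We could not verify its Proposition 3.12, and we make no use of it.

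This line of argument identifies the category of motives with a full subcategory of $\Rep(\Kt_\QQ)$. It needs the motivic Galois group to be the pro-torus of Weil numbers, which is a form of the Tate conjecture if $k=\F$, and is false for every larger $k$. Nor can one reach a larger $k$ by composing with a specialization to $\F$. Every place of such a field with values in $\F$ sends some transcendental $j$-invariant to a supersingular one, and so changes the crystalline cohomology of some elliptic curve.

\subsection{Summary of contents and main results}
Section \ref{SecWeil} recalls the quotient $\cP$ of $\Kt_\QQ$ banded by the pro-torus of Weil numbers. In Sections \ref{SecTori} and \ref{SecPrinciple} we construct tensor functors to $\Rep(\cP)$ from categories with non-commutative band. A connected reductive band with a weight cocharacter is said to be \emph{of compact type} if its quotient by that cocharacter is, over $\RR$, an inner form of a compact group.

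\begin{introthm}[Theorem \ref{Principle}]\label{ThmA}
Let $\mathcal T$ be a graded Tannakian category over $\QQ$ whose band is connected, pro-reductive and of compact type. Suppose given a fibre functor on $\mathcal T$ over $\A_f^p$, and a tensor functor from $\mathcal T$ to isocrystals under which some invertible object of weight $2$ has slope $1$. Then both are induced by a single tensor functor $\mathcal T\to\Rep(\cP)\subset\Rep(\Kt_\QQ)$.
\end{introthm}

No finiteness or countability assumption is made on $\mathcal T$. Sections \ref{SecMotives}--\ref{SecAbelian} apply this to motives.

\begin{introthm}[Theorem \ref{Extension}]\label{ThmB}
Conjecture \ref{Scholze} does not depend on $k$. More precisely, every cohomology theory that verifies it over $\F$ extends to one that verifies it over $k$.
\end{introthm}

\begin{introthm}[Corollary \ref{MainCor}]\label{ThmC}
Suppose that, over $\F$, homological and numerical equivalence agree for all $\ell$-adic cohomologies and for crystalline cohomology, and that the motivic Galois group is connected and of compact type. Then Conjecture \ref{Scholze} holds over every algebraically closed field of characteristic $p$.

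The hypothesis follows from the full Tate conjecture over finite fields. It also follows from Grothendieck's standard conjectures over $\F$ together with the connectedness of the motivic Galois group.
\end{introthm}

Thus both the hypothesis and the conclusion of Iakovenko's theorem are improved. For abelian varieties no hypothesis remains, although over $k$ neither the Tate conjecture nor the connectedness is available. This is the only result for which we use \cite{OAI}.

\begin{introthm}[Theorem \ref{Abelian}]\label{ThmD}
Conjecture \ref{Scholze} holds over every algebraically closed field of characteristic $p$ for the category of motives generated by abelian varieties, with all algebraic correspondences as morphisms.
\end{introthm}

We do not prove Conjecture \ref{Scholze} for all varieties. It implies that homological equivalence is independent of $\ell$, which is open. Even if the standard conjectures are granted, a solution yields a rational point on the gerbe of connected components of the motivic gerbe, and we do not know how to produce such a point in general.

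Finally, Section \ref{SecPhi} shows that the comparison with isoshtukas cannot be extended to number fields, and that over function fields the Frobenius in it is forced.

\begin{introthm}[Theorem \ref{Converse}]\label{ThmE}
Let $F$ be a global field, and let $Y$ be a connected locally ringed space over $F$ with an $F$-endomorphism $\varphi$ such that $\cO(Y)^\varphi=F$. Suppose that some $F$-linear tensor functor from $\Rep(\Kt_F)$ to $\varphi$-equivariant vector bundles on $Y$ is bijective on isomorphism classes. Then $F$ is a function field, $\cO(Y)$ contains $F\otimes_{\F_q}\overline{\F}_q$, and $\varphi$ acts on this field as the Frobenius or its inverse.
\end{introthm}

In particular, the linear-algebraic description of $\Rep(\Kt_\QQ)$ requested in \cite[Section 9]{Sch} cannot be of Drinfeld's kind. Nor can its objects classify the bundles on a quotient $Y/\varphi^{\ZZ}$, in the way that isocrystals classify those on the Fargues--Fontaine curve. See \cite{LH} for a global curve in the function field case, and \cite{Cla} for the expectation over number fields.

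Several ideas in the proofs have earlier sources. Reduction to maximal tori by weak approximation is used in \cite{LR} and, for non-abelian $H^2$, in \cite{Bor}. The cohomology of CM tori and the use of compactness to control inverse limits appear in \cite{LR} and \cite{Mil03}. The theorem of the fixed part is applied to motivic Galois groups in families in \cite{And}, and Frobenius tori are due to Serre \cite{Ser}.

\section{The gerbe of Weil numbers}\label{SecWeil}

\subsection{Conventions}
Put $\Gamma=\Gal(\overline\QQ/\QQ)$. Fix a complex conjugation $\iota\in\Gamma$ and a place $v_p$ of $\overline\QQ$ above $p$, with decomposition group $\Gamma_p$. We write $\A_f=\A_f^p\times\QQ_p$ for the finite adeles.

Gerbes are affine gerbes for the fpqc topology, over $\QQ$ unless another base is indicated. Morphisms of gerbes correspond to exact tensor functors in the opposite direction \cite{Saa}, \cite{Del90}. A gerbe $\cG$ is the limit of the directed, possibly uncountable, system of its algebraic quotients $\cG_\alpha$. Conversely, a directed limit of gerbes is a gerbe if it has a point over a non-zero $\QQ$-algebra, because a directed colimit of faithfully flat algebras is faithfully flat. A morphism from a gerbe with connected band to a gerbe with finite band factors through a rational point.

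\begin{lemma}\label{AdelicTorsors}
Let $A$ be $\A_f$ or $\A_f^p$, and let $\ell$ run over the primes occurring in $A$.
\begin{enumerate}
\item For a connected linear algebraic group $G$ over $\QQ$, the isomorphism classes of $G$-torsors over $A$ correspond bijectively to the families in $\prod_\ell H^1(\QQ_\ell,G)$ that are trivial for almost all $\ell$.
\item A gerbe banded by a torus $T$ that has a point over each $\QQ_\ell$ has a point over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a large finite set $\Sigma$, a given torsor descends to a torsor over $\prod_{\ell\in\Sigma}\QQ_\ell\times\prod_{\ell\notin\Sigma}\ZZ_\ell$ under a smooth model of $G$ with connected fibres. It has a point over each of these rings $\ZZ_\ell$ by Lang's theorem and Hensel's lemma. Being affine, it has a point over their product. The assertion follows.

(2) Let $K/\QQ$ be a finite Galois extension that splits $T$ and over which the gerbe has a point $y$. By Hilbert's Theorem 90 the conjugates of $y$ are isomorphic to $y$, so the obstruction to descending $y$ lies in $H^2(K/\QQ,T(K))$. For the same reason a $\QQ_\ell$-point is a descent of $y$ from $K\otimes\QQ_\ell$. Hence the obstruction vanishes in
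\[
H^2(K/\QQ,T(K\otimes A))=\bigoplus_\ell H^2(K/\QQ,T(K\otimes\QQ_\ell)),
\]
and $y$ descends from $K\otimes A$ to $A$.
\end{proof}

\subsection{The gerbe $\cP$}
Let $W$ be the $\Gamma$-module of locally constant functions $f\colon\Gamma/\Gamma_p\to\QQ$ on the set of $p$-adic places for which there is an integer $m$, the weight of $f$, with
\[
f(v)+f(\iota'v)=m
\]
for all $v$ and all conjugates $\iota'$ of $\iota$. This is the group of germs of Weil numbers \cite[\S2]{Mil94}. The germ of a Weil $q$-number $\pi$ is $v\mapsto\ord_v(\pi)/\ord_v(q)$, and it vanishes exactly when $\pi$ is a root of unity. Let $P$ be the pro-torus with character group $W$, and $w\colon\Gm\to P$ the weight.

The character group of $\DD_\QQ$ is the colimit, over finite Galois extensions $K/\QQ$, of the groups of integral combinations of places of $K$ with coefficient sum $0$. As in \cite{Iak}, we embed $W$ in it by
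\[
f\longmapsto\sum_{v\mid p}[K_v:\QQ_p]f(v)\,v-m\sum_{v\mid\infty}v,
\]
where $K$ is totally imaginary and large enough. Let $\cP$ be the corresponding quotient of $\Kt_\QQ$. It is banded by $P$, and $\Rep(\cP)$ is a full subcategory of $\Rep(\Kt_\QQ)$.

For every prime $\ell$ there is a localization morphism $\Kt_{\QQ_\ell}\to\Kt_\QQ\otimes\QQ_\ell$, banded by the map that reads off the normalized coefficient of a chosen place above $\ell$ \cite[Section 7]{Kot14}, \cite{Iak}. At $p$ it induces a morphism
\[
z_p\colon\Kt_{\QQ_p}\to\cP_{\QQ_p}
\]
under which the character $f$ has slope $f(v_p)$. At $\ell\neq p$ it is trivial on $W$, and so induces a point $z_\ell\in\cP(\QQ_\ell)$. A localization morphism is determined only up to twisting by a $\DD_\QQ$-torsor. We normalize the choices as follows.

\begin{lemma}\label{Normalize}
The localization morphisms can be chosen so that the $z_\ell$, $\ell\neq p$, are the components of a point $z^p\in\cP(\A_f^p)$. The image of $z_\ell$ in an algebraic quotient of $\cP$ is independent of the choice, up to isomorphism.
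\end{lemma}

\begin{proof}
We have $W=W_0\oplus\ZZ\cdot\frac12$, where the weight zero part $W_0$ is a $\QQ$-vector space of countable dimension. Accordingly $P=P_0\times\Gm$. Write $W_0$ as an increasing union of finitely generated submodules $\Lambda_n$, $n\geq1$, such that $\Lambda_{n+1}\supset d_n^{-1}\Lambda_n$, where $d_n$ is the degree of the splitting field of $\Lambda_n$. Let $P_n$ and $\cP_n$ be the quotients with character group $\Lambda_n\oplus\ZZ\cdot\frac12$. The group $H^1(\QQ_\ell,P_n)$ is killed by $d_n$, and the factor $\Gm$ does not contribute to it. Hence $H^1(\QQ_\ell,P_{n+1})\to H^1(\QQ_\ell,P_n)$ is zero for all $\ell$. This proves the second assertion.

By Lemma \ref{AdelicTorsors}, $\cP_{n+1}$ has $\A_f^p$-points, and they all have isomorphic images in $\cP_n$. Choosing isomorphisms along the tower gives a point $z^p\in\cP(\A_f^p)$. Its $\ell$-component differs from $z_\ell$ by a $P$-torsor over $\QQ_\ell$, which comes from a $P_0$-torsor. Discrete representations of $\Gamma$ over $\QQ$ are semisimple, so the projection $W\to W_0$ extends to $X^*(\DD_\QQ)$. Thus the inclusion $P_0\to P$ lifts to $\DD_\QQ$, and so does the torsor. We twist the localization morphism by this lift.
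\end{proof}

\subsection{The statement of the conjecture}
Throughout, $\cV$ is either the class of all smooth projective varieties or the class of abelian varieties, and $k$ is an algebraically closed field of characteristic $p$. Motives have rational coefficients and are generated by $\cV$. We view a Weil cohomology as a tensor functor from Chow motives to graded objects, with the Koszul sign rule. Let $H_\et$ denote cohomology with coefficients in $\A_f^p$, and $H_\crys$ rational crystalline cohomology. By the Dieudonn\'e--Manin theorem, isocrystals over $k$ and over $\F$ both form the category $\Rep(\Kt_{\QQ_p})$.

\begin{definition}\label{DefKottCoh}
A \emph{Kottwitz cohomology} on $\cV$ over $k$ is a Weil cohomology $H$ with values in $\Rep(\cP)\subset\Rep(\Kt_\QQ)$, with $H^i$ of weight $i$, together with isomorphisms of tensor functors
\[
(z^p)^*\circ H\simeq H_\et,\qquad z_p^*\circ H\simeq H_\crys .
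\]
Conjecture \ref{Scholze} asserts that one exists.
\end{definition}

\section{Gerbes banded by CM pro-tori}\label{SecTori}

By a \emph{CM pro-torus} we mean a pro-torus $T$ over $\QQ$ with a cocharacter $w$ and a character $\tau$, both defined over $\QQ$, such that $\langle\tau,w\rangle=2$ and
\begin{equation}\label{CM}
\chi+\iota\chi=\langle\chi,w\rangle\,\tau\qquad\text{for all }\chi\in X^*(T).
\end{equation}
The same relation then holds for every conjugate of $\iota$. The algebraic quotients through which $\tau$ factors are CM tori. An example is $P$, with $\tau$ the constant function $1$.

\begin{theorem}\label{AdelicRational}
Let $\cH$ be a gerbe banded by a CM pro-torus. Every point of $\cH(\A_f)$ is isomorphic to the base change of a point of $\cH(\QQ)$.
\end{theorem}

\subsection{Finite level}

\begin{lemma}\label{CMCohomology}
Let $T$ be a CM torus, and let $\ell$ run over the finite primes.
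\begin{enumerate}
\item The map $H^1(\QQ,T)\to\bigoplus_\ell H^1(\QQ_\ell,T)$ is surjective.
\item The map $H^2(\QQ,T)\to\bigoplus_\ell H^2(\QQ_\ell,T)$ is injective.
\item The group $T(\QQ)$ is discrete and cocompact in $T(\A_f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda=X^*(T)$, and let $\Delta$ be the image of $\Gamma$ in $\Aut(\Lambda)$. By \eqref{CM}, $\iota$ is central in $\Delta$, and a character fixed by $\iota$ is a rational multiple of $\tau$. Thus $\Lambda^\iota=\Lambda^\Gamma\simeq\ZZ$, and $\Lambda^\Gamma\to\widehat H^0(\RR,\Lambda)$ is surjective. Since $\Lambda$ is torsion free, $H^1(\QQ,\Lambda)=H^1(\Delta,\Lambda)$. By the inflation-restriction sequence, the kernel of $H^1(\QQ,\Lambda)\to H^1(\RR,\Lambda)$ is $\Hom(\Delta/\langle\iota\rangle,\ZZ)=0$.

Write ${}^*$ for $\Hom(-,\QQ/\ZZ)$. By local duality, $H^1(\RR,T)\to H^1(\QQ,\Lambda)^*$ is surjective and $H^2(\RR,T)\to(\Lambda^\Gamma)^*$ is injective. Global duality \cite[I, Theorem 4.20]{ADT} gives the exact sequence
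\[
H^1(\QQ,T)\to\bigoplus_vH^1(\QQ_v,T)\to H^1(\QQ,\Lambda)^*\to H^2(\QQ,T)\to\bigoplus_vH^2(\QQ_v,T)\to(\Lambda^\Gamma)^*,
\]
where $v$ runs over all places. A family of classes in $H^1$ at the finite places can be completed at infinity to one with image $0$ in $H^1(\QQ,\Lambda)^*$. This proves (1). The third arrow is zero, so a class in $H^2(\QQ,T)$ is determined by its local components. If its finite components vanish, then its real component has image $0$ in $(\Lambda^\Gamma)^*$ and vanishes too. This proves (2).

An arithmetic subgroup of $T(\QQ)$ is discrete in $T(\RR)$, and $\tau$ maps it to $\{\pm1\}$. The kernel of $\tau$ on $T(\RR)$ is compact by \eqref{CM}, so the subgroup is finite. Hence $T(\QQ)$ is discrete in $T(\A_f)$. It is cocompact by the finiteness of class numbers.
\end{proof}

\subsection{Passing to the limit}
The next lemma will also be used for finite bands.

\begin{lemma}\label{Limit}
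Let $\cH$ be a directed limit of algebraic gerbes $\cH_\alpha$, and let $\xi\in\cH(\A_f)$. For each $\alpha$ let $C_\alpha$ be a non-empty set of isomorphism classes of points $y\in\cH_\alpha(\QQ)$ such that
\begin{itemize}
\item $y$ is isomorphic to $\xi_\alpha$ over $\A_f$;
\item $J_y(\QQ)$ is discrete and cocompact in $J_y(\A_f)$, where $J_y=\underline{\Aut}(y)$.
\end{itemize}
Suppose that the transition maps preserve these sets. Then $\xi$ is isomorphic to the base change of a point of $\cH(\QQ)$ whose image in each $\cH_\alpha$ lies in $C_\alpha$.
\end{lemma}

\begin{proof}
The map $H^1(\QQ,J_y)\to\prod_\ell H^1(\QQ_\ell,J_y)$ has finite fibres \cite[Th\'eor\`eme 7.1]{BS}, so $C_\alpha$ is finite. Let $\Sigma_\alpha$ be the set of isomorphism classes of pairs $(y,\gamma)$, where $y$ represents a class in $C_\alpha$ and $\gamma\colon y_{\A_f}\simeq\xi_\alpha$. It is a finite disjoint union of homogeneous spaces $J_y(\A_f)/J_y(\QQ)$, and hence a non-empty compact Hausdorff space. The transition maps are continuous, being equivariant for homomorphisms of adelic groups. Therefore $\varprojlim\Sigma_\alpha$ is non-empty.

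Represent an element of this limit by pairs $(y_\alpha,\gamma_\alpha)$. These pairs have no non-trivial automorphisms. The isomorphisms that compare them at different levels are therefore unique, and satisfy the cocycle condition. They define the required point of $\cH(\QQ)$ and its isomorphism with $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AdelicRational}]
Let $\xi\in\cH(\A_f)$, and let $\cH_\alpha$ be an algebraic quotient banded by a CM torus. It has a rational point by Lemma \ref{CMCohomology}(2). By Lemmas \ref{CMCohomology}(1) and \ref{AdelicTorsors}(1), a twist of this point is isomorphic to $\xi_\alpha$ over $\A_f$. By Lemma \ref{CMCohomology}(3) we may apply Lemma \ref{Limit}, taking for $C_\alpha$ the classes of all such points.
\end{proof}

\section{Local-global principle for reductive bands}\label{SecPrinciple}

\subsection{The principle}\label{SubPrinciple}
A \emph{weighted gerbe} is a gerbe $\cG$ with a central cocharacter $w$ of its band, that is, a tensor grading of $\Rep(\cG)$, and an object $L$ of rank $1$ and weight $2$. We write $\tau$ for the character of $L$, and only consider algebraic quotients $\cG_\alpha$ on which $L$ is defined. A \emph{local datum} on $\cG$ consists of a point and a morphism
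\[
x^p\in\cG(\A_f^p),\qquad x_p\colon\Kt_{\QQ_p}\to\cG_{\QQ_p},
\]
such that the isocrystal $x_p^*L$ has slope $1$.

Suppose that the bands $G_\alpha$ are connected and reductive. Each of them has a based root datum with an action of $\Gamma$. We say that $\cG$ is \emph{of compact type} if $\iota$ acts on the based root datum of every $G_\alpha/w(\Gm)$ as minus the longest element of the Weyl group. Equivalently, this band is represented over $\RR$ by an anisotropic group. Every real group that represents it then has an anisotropic maximal torus \cite[\S10]{Kot86}.

The condition passes to quotients. It can be tested separately on the maximal commutative quotient, where it is \eqref{CM}, and on the adjoint quotient. It holds for the adjoint quotient if $\cG_\alpha^\ad$ has a subgerbe banded by a maximal torus on whose characters $\iota$ acts by $-1$. Indeed, the Galois actions on these characters and on the based root datum differ by elements of the Weyl group.

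\begin{theorem}\label{Principle}
Let $\cG$ be a weighted gerbe whose band is connected, pro-reductive and of compact type. For every local datum $(x^p,x_p)$ there is a morphism $h\colon\cP\to\cG$ that respects weights and satisfies
\[
h(z^p)\simeq x^p,\qquad h\circ z_p\simeq x_p .
\]
\end{theorem}

\subsection{Reduction to a pro-torus}

\begin{propos}\label{ReductionTorus}
In the situation of Theorem \ref{Principle}, there is a morphism of weighted gerbes $\cS\to\cG$ such that $\cS$ is banded by a CM pro-torus and the local datum lifts to $\cS$.
\end{propos}

\begin{proof}
A gerbe with adjoint band has a canonical rational point. Indeed, the pairs consisting of an object and a pinning of its automorphism group form a gerbe with trivial band. The automorphism group of this point is quasi-split. Moreover, a surjection of connected reductive groups induces on adjoint groups the projection onto a direct factor. It follows that
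\[
\cG^\ad:=\varprojlim\cG_\alpha^\ad=\prod_{i\in I}BG_i ,
\]
where each $G_i$ is a quasi-split, adjoint, $\QQ$-simple group and each $\cG_\alpha^\ad$ is a finite subproduct.

Fix $i$. The point $x^p$ gives classes $c_\ell\in H^1(\QQ_\ell,G_i)$ for $\ell\neq p$, almost all trivial. The morphism $x_p$ gives a class $b$ in the Kottwitz set $B(\QQ_p,G_i)$, which classifies the morphisms $\Kt_{\QQ_p}\to BG_i$. We choose maximal tori $T_v\subset G_{i,\QQ_v}$ at finitely many places.
\begin{itemize}
\item At infinity, let $T_\infty$ be anisotropic. This is possible because $\cG$ is of compact type.
\item If $c_\ell$ is non-trivial, let $T_\ell$ be elliptic. Then $c_\ell$ comes from $H^1(\QQ_\ell,T_\ell)$ by \cite[Lemma 10.2]{Kot86}.
\item Since $G_i$ is quasi-split, $b$ comes from a basic class of a Levi subgroup over $\QQ_p$ \cite[Proposition 6.2]{Kot85}. Let $T_p$ be an elliptic maximal torus of that subgroup. Then $b$ comes from $B(\QQ_p,T_p)$ by \cite[Proposition 5.3]{Kot85}.
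\end{itemize}
The $G_i(\QQ_v)$-conjugates of the regular elements of $\operatorname{Lie}T_v$ form a non-empty open subset of $\operatorname{Lie}G_i\otimes\QQ_v$. By weak approximation some element of $\operatorname{Lie}G_i$ lies in all these subsets. Its centralizer is a maximal torus $T_i\subset G_i$ that is $G_i(\QQ_v)$-conjugate to each $T_v$. By construction and Lemma \ref{AdelicTorsors}(1), the images of $x^p$ and $x_p$ in $BG_i$ lift to $BT_i$.

We make these choices independently for all $i$, and put
\[
\cS=\cG\times_{\cG^\ad}\prod_{i\in I}BT_i .
\]
The local datum lifts to $\cS$. At each finite level, $\cS$ is a gerbe banded by the inverse image of a maximal torus of $G_\alpha^\ad$, which is a maximal torus of $G_\alpha$. So the band of $\cS$ is a pro-torus $T$ over $\QQ$, through which $w$ factors. If $G$ denotes the band of $\cG$, then
\[
X^*(T)_\QQ=X^*(G)_\QQ\oplus\bigoplus_iX^*(T_i)_\QQ
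\]
as $\Gamma$-modules. Relation \eqref{CM} holds on the first summand because $\cG$ is of compact type. It holds on the others because they have weight $0$ and $T_i$ is anisotropic over $\RR$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Principle}}
By Proposition \ref{ReductionTorus} we may assume that $\cG$ is banded by a CM pro-torus $T$. The morphism $x_p$ is banded by a $\Gamma_p$-invariant slope map $\nu\colon X^*(T)\to\QQ$ with $\nu(\tau)=1$. For $\chi\in X^*(T)$ define
\[
f_\chi(\sigma v_p)=\nu(\sigma^{-1}\chi),\qquad\sigma\in\Gamma .
\]
By \eqref{CM} we have $f_\chi(v)+f_\chi(\iota'v)=\langle\chi,w\rangle$ for every conjugate $\iota'$ of $\iota$. Hence $\chi\mapsto f_\chi$ is a $\Gamma$-equivariant map to $W$. It defines a homomorphism $u\colon P\to T$ that respects weights and slopes.

Let $\cH=\HOM_u(\cP,\cG)$ be the stack of morphisms banded by $u$. It is the limit of the corresponding stacks for the $\cG_\alpha$, which are gerbes banded by the quotients $T_\alpha$ \cite[IV.2.3]{Gir}. Evaluation at $z^p$ and composition with $z_p$ give morphisms
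\[
\cH_{\A_f^p}\to\cG_{\A_f^p},\qquad\cH_{\QQ_p}\to\HOM_\nu(\Kt_{\QQ_p},\cG_{\QQ_p}).
\]
At each finite level they are morphisms of gerbes banded by the identity of $T_\alpha$, so they are equivalences. The local datum therefore corresponds to a point of $\cH(\A_f)$. By Theorem \ref{AdelicRational} this point comes from some $h\in\cH(\QQ)$, which is the required morphism. \qed

\subsection{Disconnected bands}
Let $\cG$ be a weighted gerbe with a local datum, whose band is pro-reductive but possibly disconnected. Let $\pi_0\cG_\alpha$ be the quotient of $\cG_\alpha$ by the identity component of its band. Since $\Kt_{\QQ_p}$ has connected band, the local datum gives compatible points $\bar x_\alpha\in\pi_0\cG_\alpha(\A_f)$. For $e\in\pi_0\cG_\alpha(\QQ)$, the fibre $\cG_\alpha^e$ of $\cG_\alpha$ over $e$ is a weighted gerbe with connected reductive band.

\begin{propos}\label{Disconnected}
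Suppose that for a cofinal set of indices $\alpha$ there is a point $e\in\pi_0\cG_\alpha(\QQ)$ such that $e_{\A_f}\simeq\bar x_\alpha$ and $\cG_\alpha^e$ is of compact type. Then the conclusion of Theorem \ref{Principle} holds for $\cG$.
\end{propos}

\begin{proof}
Let $C_\alpha$ be the set of classes of such points. The transition maps preserve these sets, since compact type passes to quotients. For a finite group scheme $J$ over $\QQ$, the group $J(\QQ)$ is finite and $J(\A_f)$ is compact. Lemma \ref{Limit} therefore gives a rational point $e$ of $\varprojlim\pi_0\cG_\alpha$ with images in the $C_\alpha$, and an isomorphism $e_{\A_f}\simeq\bar x$. This isomorphism lifts the local datum to $\varprojlim\cG_\alpha^e$, to which Theorem \ref{Principle} applies.
\end{proof}

\section{Motives over $\F$}\label{SecMotives}

Let $\Mot(\F)$ be the category of numerical motives generated by $\cV$ over $\F$. By \cite{Jan} and \cite{KM}, it is a graded semisimple Tannakian category after the usual change of signs. Its gerbe is weighted, with $L$ the Lefschetz motive, and its band is the motivic Galois group.

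\begin{theorem}\label{OverF}
There is a Kottwitz cohomology on $\cV$ over $\F$ if the following conditions hold:
\begin{itemize}
\item[(a)] on $\cV$, numerical equivalence agrees with homological equivalence for every $\ell$-adic cohomology and for crystalline cohomology;
\item[(b)] the band of $\Mot(\F)$ is connected;
\item[(c)] this band is of compact type.
\end{itemize}
The full Tate conjecture for $\cV$ implies \textup{(a)}, \textup{(b)} and \textup{(c)}. The standard conjectures for the cohomologies in \textup{(a)}, together with \textup{(b)}, imply \textup{(a)} and \textup{(c)}.
\end{theorem}

\subsection{Polarizations}\label{SubPolar}
An object of $\Rep(\Kt_\RR)$ is a graded complex vector space with an antilinear graded automorphism $a$ whose square is $(-1)^i$ in degree $i$. Let $\cG$ be a weighted gerbe and $y\colon\Kt_\RR\to\cG_\RR$ a morphism banded by $w$. Let $V$ have weight $i$, and let $\psi\colon V\otimes V\to L^{\otimes i}$ be $(-1)^i$-symmetric. After the choice of an $a$-invariant basis of $y^*L$, the expression $\psi(u,au')$ is a hermitian form on $y^*V$. We say that $y$ \emph{makes $\psi$ definite} if this form is definite.

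We use the following theorem of Saavedra Rivano and Deligne--Milne \cite[VI.4.4]{Saa}, \cite[Theorem 5.20]{DM}. Assume the standard conjectures for $\cV$ over $\F$. Let $Y\in\cV$ have non-zero $H^1$, and let $\cG_Y$ be the gerbe of the Tannakian category generated by $h(Y)$. Then some morphism $y\colon\Kt_\RR\to\cG_{Y,\RR}$ banded by $w$ makes definite all the pairings $h^i(Y)\otimes h^i(Y)\to L^{\otimes i}$ attached to an ample class.

\begin{lemma}\label{Compact}
Let $\cG$ be an algebraic weighted gerbe with connected reductive band. Let $\bigoplus V^i$ be a faithful representation with pairings $\psi_i$ as above. If some $y$ makes all the $\psi_i$ definite, then $\cG$ is of compact type.
\end{lemma}

\begin{proof}
Since $w$ is central, the real group $J=\underline{\Aut}(y)$ represents the band. A real point of $\ker(\tau)\subset J$ commutes with $a$ and preserves the $\psi_i$. These points therefore form a closed subgroup of a compact unitary group. Thus the identity component of $\ker(\tau)$ is anisotropic, and so is its quotient $J/w(\Gm)$.
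\end{proof}

\subsection{Proof of Theorem \ref{OverF}}
Under (a), the functors $H_\et$ and $H_\crys$ factor through $\Mot(\F)$ and form a local datum on its gerbe. The band is pro-reductive by semisimplicity. Under (b) and (c), Theorem \ref{Principle} gives a graded tensor functor $\Mot(\F)\to\Rep(\cP)$ that induces the local datum. This is a Kottwitz cohomology.

The full Tate conjecture says that, for $X$ over $\F_q$, the rank of the group of codimension $r$ cycles modulo numerical equivalence equals the multiplicity of $q^r$ as an eigenvalue of Frobenius on $H^{2r}$. This multiplicity is the same in all the theories in (a), by \cite{KM}. In each theory, the span of the cycle classes lies in the eigenspace and maps onto the numerical group with extended scalars. That map is thus bijective, which gives (a); compare \cite[Theorem 2.9]{Tate}. Under the same conjecture the band is $P$ \cite[\S2]{Mil94}, which gives (b) and (c).

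Finally, the standard conjectures imply (a) by \cite{Kle}. Together with (b) they imply (c), by Section \ref{SubPolar}. \qed

\section{Extension to larger fields}\label{SecExtension}

\begin{theorem}\label{Extension}
Let $k$ be an algebraically closed field of characteristic $p$. Every Kottwitz cohomology $H_0$ on all smooth projective varieties over $\F$ is isomorphic to the restriction of a Kottwitz cohomology on all smooth projective varieties over $k$.
\end{theorem}

No conjecture on cycles is assumed, so we do not have a Tannakian category of motives over $k$ that carries the realizations. We build a substitute from $H_0$ and show that Theorem \ref{Principle} applies to it.

\subsection{Specialization}\label{SubSpecialization}
In this subsection $\cV$ is either of our two classes. We only assume:
\begin{itemize}
\item[(I)] on $\cV$ over $\F$, the homological equivalences defined by the $\ell$-adic cohomologies and by crystalline cohomology all coincide.
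\end{itemize}
This holds if a Kottwitz cohomology exists over $\F$, since the localization functors are faithful.

A \emph{model} of a variety $X\in\cV$ over $k$ is a smooth projective morphism $\cX\to S$ with fibres in $\cV$, where $S$ is a smooth connected affine variety over $\F$, together with a point $\eta\in S(k)$ above the generic point and an identification $\cX_\eta=X$. Every $X$ has a model.

The cohomology of the fibres forms an adelic representation of $\pi_1(S)$, and also a convergent $F$-isocrystal on $S$ \cite[\S3]{Ogu}. Both satisfy the K\"unneth formula and commute with passage to geometric fibres. A cycle on $\cX$ defines a horizontal section, whose value at a geometric point is the class of the restricted cycle. Such a section vanishes everywhere if it vanishes at one point. Spreading out a cycle, we see that (I) holds over $k$ as well. Let $\cM(\F)$ and $\cM(k)$ be the resulting categories of homological motives. Let $\cM_X\subset\cM(k)$ consist of the summands of finite sums of motives $h(X^n\times Y_k)(j)$, with $Y\in\cV$ over $\F$.

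Fix a prime $\ell\neq p$ and write $H_\ell$ for $\ell$-adic cohomology. Let $N_X\subset\GL(H_\ell(X))$ be the Zariski closure of the image of $\pi_1(S,\eta)$. Replacing $S$ by a finite \'etale cover, we always assume that $N_X$ is connected. It is then semisimple \cite[1.3.9, 3.4.13]{Del80}.

\begin{lemma}\label{Specialization}
The functors $H_\et$ and $H_\crys$ on $\cM_X$ are the fibres at $\eta$ of tensor functors to graded representations of $\pi_1(S)$ and to graded convergent $F$-isocrystals on $S$. For $s\in S(\F)$, their fibres at $s$ are $H_\et\circ\spz_s$ and $H_\crys\circ\spz_s$, where
\[
\spz_s\colon\cM_X\to\cM(\F)
\]
is a tensor functor that sends $h(X)$ to $h(\cX_s)$ and is the identity on motives coming from $\F$.
\end{lemma}

\begin{proof}
Write $\cX^n$ for the fibre power over $S$. We claim that every cycle on $X^n\times Y_k$ is homologous to the restriction of a rational cycle on $\cX^n\times Y$. Up to algebraic equivalence and a power of $p$, it is defined over a finite Galois extension of $\F(S)$. Its $\ell$-adic class is therefore fixed by an open subgroup of $\pi_1(S)$. Since $N_X$ is connected, the class is fixed by the whole group. The closure of the average of the Galois conjugates of the cycle proves the claim.

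A cycle on $\cX^n\times Y$ is homologically trivial at $\eta$ if and only if it is so at every geometric point. Thus $\cM_X$ is equivalent to the category of relative homological motives over $S$ generated by the $\cX^n\times Y$. The required functors are relative cohomology and restriction to $s$.
\end{proof}

\subsection{The gerbe of extensions of $H_0$}
From now until the end of the section, $\cV$ is the class of all smooth projective varieties. For a $\QQ$-algebra $R$, let $\cW_X(R)$ be the groupoid of triples $(\omega,H,\epsilon)$, where
\begin{itemize}
\item $\omega\in\cP(R)$ is a fibre functor on $\Rep(\cP)$;
\item $H$ is a tensor functor from $\cM_X$ to graded finite projective $R$-modules;
\item $\epsilon$ is a tensor isomorphism between the restriction of $H$ to $\cM(\F)$ and $\omega\circ H_0$.
\end{itemize}
This is an fpqc stack. An isomorphism of triples is determined by its components on $\omega$ and on $H(X)$, subject to closed conditions, so the isomorphism functors are affine schemes. The realizations over $k$ and the comparison isomorphisms of $H_0$ give
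\[
x^p\in\cW_X(\A_f^p),\qquad x_p\colon\Kt_{\QQ_p}\to\cW_{X,\QQ_p},
\]
lying above $z^p$ and $z_p$. Each $s\in S(\F)$ gives a section of the projection $\cW_X\to\cP$, namely
\[
h_s(\omega)=(\omega,\ \omega\circ H_0\circ\spz_s,\ \mathrm{id}).
\]
Let $\cE_X\subset\cW_X$ be the full substack of objects that are locally isomorphic to an object in the image of $h_s$. It is a gerbe, because $\cP$ is one.

\begin{lemma}\label{GerbeE}
Both $x^p$ and $x_p$ take values in $\cE_X$. In particular, $\cE_X$ depends neither on the model nor on $s$.
\end{lemma}

\begin{proof}
By Lemma \ref{Specialization}, an \'etale path from $\eta$ to $s$ gives an isomorphism $x^p\simeq h_s(z^p)$.

For $x_p$ it suffices to treat a single object of $\Kt_{\QQ_p}$. We take the forgetful functor $\theta$ on isocrystals over $k$. Convergent isocrystals on $S$, without Frobenius, form a Tannakian category over $\breve\QQ_p$ \cite[\S1]{Cr92}. Its fibre functors at $\eta$ and at $s$ become isomorphic after a faithfully flat extension of scalars \cite[1.12]{Del90}. Such an isomorphism is the identity on constant isocrystals. By Lemma \ref{Specialization} it gives a local isomorphism between $x_p(\theta)$ and $h_s(z_p(\theta))$.

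Finally, $\cE_X$ consists of the objects that are locally isomorphic to $x^p$, and this description involves no choices.
\end{proof}

The gerbe $\cE_X$ is weighted: $t\in\Gm$ acts by $w(t)$ on $\omega$ and by $t^i$ on $H^i$, and $L$ is given by $H^2(\mathbb P^1)$. The pair $(x^p,x_p)$ is a local datum on it.

\subsection{The band of $\cE_X$}
Let $E_X$ be the automorphism group scheme of the $\ell$-component of $x^p$. The section $h_s$ splits the projection $E_X\to P_{\QQ_\ell}$.

\begin{propos}\label{Kernel}
The kernel of $E_X\to P_{\QQ_\ell}$ is $N_X$. In particular, $E_X$ is connected and pro-reductive.
\end{propos}

\begin{proof}
The kernel $K\subset\GL(H_\ell(X))$ is the group of graded tensor automorphisms of $H_\ell$ on $\cM_X$ that are trivial on motives coming from $\F$. It contains $N_X$ by Lemma \ref{Specialization}. The reductive group $N_X$ is the stabilizer of its invariant tensors \cite[Proposition 3.1]{Del82}, and $K$ preserves the Poincar\'e pairing. It is therefore enough to show that $K$ fixes $H^i_\ell(X^n)^{N_X}$ for all $i$ and $n$.

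By \cite{dJ} there is a proper, surjective, generically finite morphism $g\colon U\to\cX^n$, where $U$ is a dense open subset of a smooth projective variety $Y$ over $\F$. Consider the maps
\[
H^i_\ell(Y)\longrightarrow H^i_\ell(U)\xrightarrow{\ g_*\ }H^i_\ell(\cX^n)\longrightarrow H^i_\ell(X^n)^{N_X}.
\]
The second is surjective because $g_*g^*$ is multiplication by the degree. The third is surjective because the Leray spectral sequence degenerates, by the hard Lefschetz theorem. All these data descend to a finite field. By \cite{Del80}, the last group is pure of weight $i$, while the cokernel of the first map embeds in $H^{i+1}_{Y\setminus U}(Y,\QQ_\ell)$ and so has weights greater than $i$. Hence the composite is surjective.

Since $g$ is proper, its graph is closed in $Y\times\cX^n$. Its restriction to $\eta$ is a morphism $h(Y_k)\to h(X^n)$ in $\cM_X$ that induces the composite above. The group $K$ commutes with this morphism and acts trivially on its source, so it fixes the image.
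\end{proof}

\begin{propos}\label{ECompact}
The gerbe $\cE_X$ is of compact type.
\end{propos}

\begin{proof}
The maximal commutative quotient of its band is $P$, which satisfies \eqref{CM}. It remains to treat the adjoint quotient, which over $\QQ_\ell$ is $N_X^\ad$.

We first determine how $P$ acts on $H_0(\cX_s)$. Descend the model to a finite field, and let $\mathrm{Fr}$ be the Frobenius endomorphism of $\cX_s$ relative to a field of definition $\F_q$. It acts on $H_0(\cX_s)$ and commutes with $P$. Consider the pairs $(\pi,f)\in\overline\QQ{}^\times\times W$ for which $\pi$ is an eigenvalue of $\mathrm{Fr}$ on the $f$-eigenspace. This set is stable under $\Gamma$. The slopes of crystalline cohomology are the normalized valuations of the eigenvalues of Frobenius, so the comparison at $p$ gives
\[
f(v_p)=\ord_{v_p}(\pi)/\ord_{v_p}(q)
\]
for every pair. By stability under $\Gamma$ the same holds at every $p$-adic place, that is, $f$ is the germ of $\pi$. Consequently the image of $P$ in $\GL(H_\ell(\cX_s))$ is the Frobenius torus $T_s$, the identity component of the algebraic group generated by the semisimple part of $\mathrm{Fr}$.

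By a theorem of Serre, one can choose $s$ so that $T_s$ is a maximal torus of the arithmetic monodromy group of the family; see \cite{Ser}, and \cite[\S4.2]{DA} for smooth varieties over finite fields. Since $N_X$ is normal in that group, $T_s$ then contains a maximal torus of $N_X$. The composite $\cP\xrightarrow{h_s}\cE_X\to\cE_X^\ad$ therefore maps $P$ onto a maximal torus. This torus is a quotient of $P/w(\Gm)$, so $\iota$ acts on its characters by $-1$. The criterion of Section \ref{SubPrinciple} applies.
\end{proof}

\subsection{End of the proof of Theorem \ref{Extension}}
The categories $\cM_X$ form a directed system with union $\cM(k)$. Restriction preserves $x^p$, and hence the gerbes $\cE_X$. Put $\cE=\varprojlim\cE_X$. A model of $X\sqcup X'$ shows that $N_{X\sqcup X'}\to N_X$ is surjective. By Proposition \ref{Kernel} the transition maps are therefore surjective on bands. Thus $\cE$ is a weighted gerbe with a local datum, and its band is connected, pro-reductive and of compact type. Let $h\colon\cP\to\cE$ be given by Theorem \ref{Principle}.

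The composite $a$ of $h$ with the projection to $\cP$ comes with isomorphisms $a(z^p)\simeq z^p$ and $a\circ z_p\simeq z_p$. The induced $\Gamma$-endomorphism of $W$ preserves $f(v_p)$, and so is the identity. Hence $a$ is an equivalence. Replace $h$ by $h\circ a^{-1}$, and transport the local isomorphisms accordingly. Then $h$ is a section of $\cE\to\cP$, and the local isomorphisms lie above the identities of $z^p$ and $z_p$.

By the definition of $\cW_X$, such a section is a Weil cohomology $H$ over $k$ with values in $\Rep(\cP)$, together with an isomorphism between its restriction to $\F$ and $H_0$. The local isomorphisms identify its localizations with $H_\et$ and $H_\crys$, compatibly with those of $H_0$. Since $h$ respects weights, $H^i$ has weight $i$. \qed

Together with Theorem \ref{OverF} this gives the following.

\begin{cor}\label{MainCor}
If conditions \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{OverF} hold for all smooth projective varieties over $\F$, then Conjecture \ref{Scholze} holds over every algebraically closed field of characteristic $p$.
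\end{cor}

\section{Abelian varieties}\label{SecAbelian}

\begin{theorem}\label{Abelian}
There is a Kottwitz cohomology on abelian varieties over every algebraically closed field $k$ of characteristic $p$.
\end{theorem}

The category in question contains the motives of all products of curves. The proof of Proposition \ref{Kernel} does not apply to it, because the variety $Y$ used there is not abelian. We use Proposition \ref{Disconnected} instead, with the following input.

\begin{theorem}[OpenAI \cite{OAI}, Milne \cite{Mil99}, \cite{Mil02}; see {\cite[\S3]{Mil26}}]\label{Input}
The full Tate conjecture holds for abelian varieties over finite fields. For abelian varieties over any algebraically closed field of characteristic $p$, the standard conjectures hold for $\ell$-adic cohomology, and homological equivalence agrees with numerical equivalence.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Abelian}]
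By Theorems \ref{Input} and \ref{OverF}, condition (I) holds for abelian varieties, so Section \ref{SubSpecialization} applies. Moreover, $\cM(k)$ is the category of numerical motives. After the change of signs it is a graded semisimple Tannakian category. Its gerbe $\cG$ carries the local datum $(H_\et,H_\crys)$. For a non-zero abelian variety $A$ over $k$, let $\cG_A$ be the algebraic quotient on which $h^1(A)$ is faithful. These quotients are cofinal, and we check the hypothesis of Proposition \ref{Disconnected} for them.

Choose a model of $A$ that is a polarized abelian scheme over $S$, and a point $s\in S(\F)$ with fibre $A_s$. The functor $\spz_s$ gives a morphism $\cG_{A_s}\to\cG_A$. By the Tate conjecture for $A_s$ and its powers, the band of $\cG_{A_s}$ is a torus. The composite with $\cG_A\to\pi_0\cG_A$ therefore factors through a rational point $e$, and we obtain a morphism $\cG_{A_s}\to\cG_A^e$.

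We show that $e$ is isomorphic to $\bar x$ over $\A_f$. By Lemma \ref{Specialization}, $e$ and $\bar x$ are the fibres at $s$ and at $\eta$ of the relative realizations of $\Rep(\pi_0\cG_A)$. Over $\A_f^p$ an \'etale path identifies them. At $p$, the $F$-isocrystals attached to objects of $\Rep(\pi_0\cG_A)$ have slope $0$ at every point, because a slope cocharacter with values in a finite group is trivial. Unit-root convergent $F$-isocrystals on $S$ are equivalent to $p$-adic representations of $\pi_1(S)$, compatibly with tensor products and fibres \cite[Theorem 2.1]{Cr87}. So an \'etale path identifies the two fibre functors at $p$ as well.

It remains to show that $\cG_A^e$ is of compact type. Let $\psi$ be the pairing on $h^1(A)$ attached to the polarization. Then $\spz_s(\psi)$ is the pairing attached to the polarization of $A_s$. By Section \ref{SubPolar}, some morphism $\Kt_\RR\to\cG_{A_s,\RR}$ makes it definite. Its composite with $\cG_{A_s}\to\cG_A^e$ makes $\psi$ definite, and Lemma \ref{Compact} applies.

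Proposition \ref{Disconnected} now gives a graded tensor functor $\cM(k)\to\Rep(\cP)$ that induces $H_\et$ and $H_\crys$.
\end{proof}

\section{$\varphi$-bundles over global fields}\label{SecPhi}

Let $F$ be a global field, and let $Y$ be a non-empty connected locally ringed space over $F$ with an $F$-endomorphism $\varphi$. Put $R=\cO(Y)$ and $\sigma=\varphi^*$. A \emph{$\varphi$-bundle} is a vector bundle $V$ on $Y$ with an isomorphism $\varphi^*V\to V$.

\begin{theorem}\label{Converse}
Suppose that $R^\sigma=F$, and that there is an $F$-linear tensor functor $\Phi$ from $\Rep(\Kt_F)$ to $\varphi$-bundles that is bijective on isomorphism classes. Then $F$ is a function field. If $\F_q$ is its field of constants, then $\bigcup_nR^{\sigma^n}\simeq F\otimes_{\F_q}\overline{\F}_q$, and $\sigma$ acts on this field as $1\otimes\mathrm{Frob}_q^{\pm1}$.
\end{theorem}

Both hypotheses hold if $\Phi$ is an equivalence. The proof uses only the $\varphi$-bundles that come from representations of $\ZZ$. For $n\geq1$ and $a\in F^\times$, let $V_{n,a}$ be the free bundle with basis $e_0,\dots,e_{n-1}$ and Frobenius
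\[
e_0\mapsto e_1\mapsto\dots\mapsto e_{n-1}\mapsto ae_0 .
\]
It comes from the representation induced from the character $a$ of $n\ZZ$. Hence
\begin{equation}\label{Induced}
V_{n,a}\otimes V_{n,b}\simeq V_{n,ab}^{\oplus n},\qquad V_{n,1}\otimes V_{1,a}\simeq V_{n,a^n}.
\end{equation}
Choose $M_{n,a}\in\Rep(\Kt_F)$ with $\Phi(M_{n,a})\simeq V_{n,a}$. Since $\Phi$ is injective on isomorphism classes, the $M_{n,a}$ satisfy the same relations.

\subsection{A $\widehat\ZZ$-extension of $F$}
We have $M_{n,1}^{\otimes2}\simeq M_{n,1}^{\oplus n}$, so the finite set of characters of $\DD_F$ occurring in $M_{n,1}$ is closed under addition. The character group is torsion free, so this set is $\{0\}$. Thus $M_{n,1}$ is a sum of unit objects, and $V_{n,1}\simeq\one^{\oplus n}$.

The invariant sections of $V_{n,1}$ are the sums $\sum_i\sigma^i(r)e_i$ with $r\in E_n:=R^{\sigma^n}$. Since $\End(\one)=F$, it follows that $\dim_FE_n=n$ and that
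\begin{equation}\label{Splitting}
E_n\otimes_FR\to R^n,\qquad r\otimes1\mapsto(\sigma^i(r))_i,
\end{equation}
is an isomorphism of $R$-algebras. So $E_n$ is an \'etale $F$-algebra. It is a field, because $R$ has no non-trivial idempotents. As $\sigma$ has fixed field $F$, the extension $E_n/F$ is cyclic with generator $\sigma$. The union of the $E_n$ thus defines a surjective character
\[
\chi\colon\Gal(F^{\mathrm{sep}}/F)\to\widehat\ZZ,
\]
normalized so that $\sigma$ corresponds to $1$.

\subsection{Local invariants}
Let $v$ be a finite place of $F$ and $\rec_v$ the local reciprocity map, normalized by the arithmetic Frobenius.

\begin{lemma}\label{Integral}
For every $a\in F^\times$, the element $\chi(\rec_v(a))$ of $\widehat\ZZ$ is an integer.
\end{lemma}

\begin{proof}
An element $r\in E_n$ acts on $V_{n,a}$ by $e_i\mapsto\sigma^i(r)e_i$. Let $u$ be the linear map that agrees with the Frobenius on the $e_i$. These are endomorphisms of the $\varphi$-bundle, and they satisfy $u^n=a$ and $ur=\sigma^{-1}(r)u$. They give an action of the cyclic algebra $C=(E_n/F,\sigma^{-1},a)$. By local class field theory, its invariant at $v$ is $-\chi(\rec_v(a))/n$.

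By \eqref{Splitting}, the map $C\otimes_FR\to\mathrm{M}_n(R)$ is an isomorphism. Hence $V_{n,a}\otimes V_{n,a}^\vee\simeq\one^{\oplus n^2}$ and $\End(V_{n,a})=C$. It follows that $M_{n,a}\otimes M_{n,a}^\vee\simeq\one^{\oplus n^2}$. So $M_{n,a}$ has rank $n$, and its endomorphism algebra is central simple of degree $n$. The functor $\Phi$ identifies this algebra with $C$.

Let $d\in\ZZ$ be the slope of the rank one isocrystal obtained by localizing $M_{1,a}$ at $v$. By \eqref{Induced}, $M_{n,a}^{\otimes n}$ is a sum of copies of $M_{1,a}$. The localization of $M_{n,a}$ is therefore isoclinic of rank $n$ and slope $d/n$. Its endomorphism algebra is central simple over $F_v$, of degree $n$ and invariant $-d/n$. It contains $C\otimes_FF_v$, so the two algebras are equal. Thus $\chi(\rec_v(a))\equiv d\pmod n$. Since $d$ does not depend on $n$, we get $\chi(\rec_v(a))=d$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Converse}}
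Let $v$ be a finite place with residue characteristic $\ell$. The unit group $\cO_v^\times$ has an open pro-$\ell$ subgroup, and $\widehat\ZZ$ is torsion free. So $\chi\circ\rec_v$ maps $\cO_v^\times$ into the factor $\ZZ_\ell$ of $\widehat\ZZ$. This factor contains no non-zero integer. By Lemma \ref{Integral}, $\chi\circ\rec_v$ vanishes on $F^\times\cap\cO_v^\times$, which is dense in $\cO_v^\times$. Hence $\chi$ is unramified at every finite place.

A number field has a finite narrow class group, so it has no such character with infinite image. Therefore $F$ is a function field. Its divisor class group in degree $0$ is finite, so $\chi=c\cdot\deg$, where $\deg$ is the character of the constant field extension that sends $\mathrm{Frob}_q$ to $1$. Since $\chi$ is surjective, $c\in\widehat\ZZ^\times$. Applying Lemma \ref{Integral} to a uniformizer at any place $v$ gives $c\deg(v)\in\ZZ$. Thus $c$ is a rational number and a unit at every prime, so $c=\pm1$. \qed

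\begin{thebibliography}{Mil26}

\bibitem[And]{And} Y. Andr\'e, \emph{D\'eformation et sp\'ecialisation de cycles motiv\'es}, J. Inst. Math. Jussieu 5 (2006), 563--603.

\bibitem[BS]{BS} A. Borel and J.-P. Serre, \emph{Th\'eor\`emes de finitude en cohomologie galoisienne}, Comment. Math. Helv. 39 (1964), 111--164.

\bibitem[Bor]{Bor} M. Borovoi, \emph{Abelianization of the second nonabelian Galois cohomology}, Duke Math. J. 72 (1993), 217--239.

\bibitem[Cla]{Cla} D. Clausen, \emph{Weil-Moore anima}, arXiv:2605.11950.

\bibitem[Cr87]{Cr87} R. Crew, \emph{$F$-isocrystals and $p$-adic representations}, Proc. Sympos. Pure Math. 46, Part 2 (1987), 111--138.

\bibitem[Cr92]{Cr92} R. Crew, \emph{$F$-isocrystals and their monodromy groups}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 429--464.

\bibitem[DA]{DA} M. D'Addezio, \emph{The monodromy groups of lisse sheaves and overconvergent $F$-isocrystals}, Selecta Math. 26 (2020).

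\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996), 51--93.

\bibitem[Del80]{Del80} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem[Del82]{Del82} P. Deligne, \emph{Hodge cycles on abelian varieties}, Lecture Notes in Math. 900 (1982), 9--100.

\bibitem[Del90]{Del90} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem[DM]{DM} P. Deligne and J. S. Milne, \emph{Tannakian categories}, Lecture Notes in Math. 900 (1982), 101--228.

\bibitem[Gir]{Gir} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.

\bibitem[Iak]{Iak} S. Iakovenko, \emph{Representations of the Kottwitz gerbes}, arXiv:2205.06510.

\bibitem[Jan]{Jan} U. Jannsen, \emph{Motives, numerical equivalence, and semi-simplicity}, Invent. Math. 107 (1992), 447--452.

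\bibitem[KM]{KM} N. Katz and W. Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. 23 (1974), 73--77.

\bibitem[Kle]{Kle} S. Kleiman, \emph{The standard conjectures}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 3--20.

\bibitem[Kot85]{Kot85} R. Kottwitz, \emph{Isocrystals with additional structure}, Compositio Math. 56 (1985), 201--220.

\bibitem[Kot86]{Kot86} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986), 365--399.

\bibitem[Kot14]{Kot14} R. Kottwitz, \emph{$B(G)$ for all local and global fields}, arXiv:1401.5728.

\bibitem[LR]{LR} R. Langlands and M. Rapoport, \emph{Shimuravariet\"aten und Gerben}, J. Reine Angew. Math. 378 (1987), 113--220.

\bibitem[LH]{LH} S. D. Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem[Mil94]{Mil94} J. S. Milne, \emph{Motives over finite fields}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 401--459.

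\bibitem[Mil99]{Mil99} J. S. Milne, \emph{Lefschetz motives and the Tate conjecture}, Compositio Math. 117 (1999), 45--76.

\bibitem[Mil02]{Mil02} J. S. Milne, \emph{Polarizations and Grothendieck's standard conjectures}, Ann. of Math. 155 (2002), 599--610.

\bibitem[Mil03]{Mil03} J. S. Milne, \emph{Gerbes and abelian motives}, arXiv:math/0301304.

\bibitem[Mil06]{ADT} J. S. Milne, \emph{Arithmetic duality theorems}, second edition, 2006.

\bibitem[Mil26]{Mil26} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem[Ogu]{Ogu} A. Ogus, \emph{$F$-isocrystals and de Rham cohomology II. Convergent isocrystals}, Duke Math. J. 51 (1984), 765--850.

\bibitem[OAI]{OAI} OpenAI, \emph{The rational Hodge conjecture for CM abelian varieties}, preprint, 2026, github.com/openai/math.

\bibitem[Saa]{Saa} N. Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in Math. 265, 1972.

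\bibitem[Sch]{Sch} P. Scholze, \emph{$p$-adic geometry}, Proceedings of the ICM 2018, arXiv:1712.03708.

\bibitem[Ser]{Ser} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, Collected Papers IV, no. 133.

\bibitem[Sun]{Sun} Y. Sun, \emph{The Tate conjecture in positive characteristic}, arXiv:2611.28178.

\bibitem[Tate]{Tate} J. Tate, \emph{Conjectures on algebraic cycles in $\ell$-adic cohomology}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 71--83.

\end{thebibliography}
\end{document}
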